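\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Pb}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bh}{\overset{bh}{\longrightarrow}}
\newcommand{\unc}{\overline{\operatorname{nc}}}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Projective Flattening of Unbounded Convex Bodies]{Projective Flattening of Unbounded\\ Convex Bodies and Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ghomi's theorem that the space of complete convex hypersurfaces of $\R^n$ homeomorphic to $\R^{n-1}$ deformation retracts onto the Grassmannian of hyperplanes, with no loss of regularity and with monotone total curvature. The deformation interpolates linearly between a linear function and the gauge of a convex body about its Gaussian barycenter. Each hypersurface then moves by projective transformations, so its regularity is preserved automatically. A second formula yields the companion retraction onto paraboloids.
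\end{abstract}

\maketitle

\section{Introduction}
A compact convex body which surrounds the origin may be rounded to a ball by interpolating linearly between its gauge and the Euclidean norm. We show that an unbounded body may be flattened in the same way, with a linear function in place of the norm. Let $\K^n$, $n\geq2$, be the space of closed convex sets $K\subset\R^n$ with interior points whose boundary $\partial K$ is homeomorphic to $\R^{n-1}$, and let $\Hs^n\subset\K^n$ consist of the half-spaces with the origin on their boundary. The corresponding spaces of hypersurfaces are $\partial\K^n$ and the Grassmannian $\partial\Hs^n$. All these spaces carry the \emph{asymptotic topology}, in which bodies converge together with their recession cones (Section \ref{subsec:top}). We write $\unc(K)$ for the \emph{unit normal cone} of $K$, i.e., the set of outward unit normals of its support hyperplanes. The spherical measure of this set is the \emph{total curvature} $\tau(K)$. Our purpose is to give a new proof of the following result of Ghomi \cite[Thm. 1.1]{ghomi}.

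\begin{thm}\label{thm:main}
There is a strong deformation retraction $(K,t)\mapsto K_t$ of $\K^n$ onto $\Hs^n$ with the following properties.
\begin{enumerate}
\item[(i)] It induces a strong deformation retraction $(\partial K,t)\mapsto\partial K_t$ of $\partial\K^n$ onto $\partial\Hs^n$.
\item[(ii)] If $\partial K$ is $C^k$, where $1\leq k\leq\infty$ or $k=\omega$, then so is every $\partial K_t$.
\item[(iii)] The sets $\unc(K_t)$ vary continuously and decrease with $t$, so $\tau(K_t)$ is continuous and nonincreasing. For $t>0$ they lie within distance $2(1-t)/t$ of the outward unit normal of the half-space $K_1$.
\end{enumerate}
\end{thm}

Thus $(K,t)\mapsto K_t$ is continuous on $\K^n\times[0,1]$, $K_0=K$, $K_1\in\Hs^n$, and the elements of $\Hs^n$ do not move. The explicit rate in (iii), which is the same for all $K$, is a by-product of the proof. The deformation is
\begin{equation}\label{eq:main}
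K_t:=\Big\{\,x\in\R^n \;\Big|\; (1-t)\,\rho\,\big(g(x-c)-1\big)\leq t\ip{u}{x}\,\Big\},
\end{equation}
where $c$ is the barycenter of $K$ for the Gaussian measure, $u:=c/\|c\|$, $g$ is the gauge of $K$ about $c$, and $\rho$ is the distance from $c$ to $\partial K$.

The same barycenter leads to a short proof of the second theorem of \cite{ghomi}, which answered a question of Rosenberg. Let $\K^n_+$ be the space of unbounded convex bodies which meet some support hyperplane in a single point, and $\Pb^n$ be the set of rotated copies of the solid paraboloid $x_n\geq x_1^2+\dots+x_{n-1}^2$.

\begin{thm}\label{thm:main2}
There is a strong deformation retraction of $\K^n_+$ onto $\Pb^n$ which induces one of $\partial\K^n_+$ onto $\partial\Pb^n$. It preserves the regularity classes of Theorem \ref{thm:main}, strict convexity, and positivity of the Gaussian curvature.
\end{thm}

Both deformations commute with rotations. Hence the quotients of $\K^n$, $\K^n_+$, and their spaces of boundaries by $SO(n)$ are contractible.

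The argument in \cite{ghomi}, which is the only earlier one we know, takes the Minkowski sum of $K$ with a family of hyperboloids. It has three substantial parts: the construction of a central direction and an apex for $K$, a study of when sums of unbounded bodies are closed and vary continuously, and a regularity theory for these sums by way of Gauss maps. With \eqref{eq:main}, the first part is replaced by a one-variable integral (Section \ref{sec:center}), and the second by the convergence of sublevel sets of convex functions. The third disappears, because for $t<1$ the hypersurface $\partial K_t$ is a projective image of an open piece of $\partial K$ (Section \ref{sec:proofs}). We use no result of \cite{ghomi}.

We do owe to \cite{ghomi} the asymptotic topology, the plan of first attaching a direction to each body, and the use of hyperboloids to keep recession cones continuous, which reappears in our proof of Theorem \ref{thm:main2}. Preferred directions and normal cones of unbounded convex hypersurfaces were studied earlier by Wu \cite{wu}. Averaging gauges is Firey's polar mean \cite{firey}. Subtracting a linear function from a gauge translates the polar body, and it is classical that this amounts to a projective transformation; see \cite[Sec. 2.3]{izmestiev}. The Gaussian barycenter is a familiar tool in Gaussian isoperimetry, e.g., see \cite{bbj}. What we add is the observation that these ingredients combine in \eqref{eq:main} to prove the theorem.

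\section{Preliminaries: Cones and Convergence}\label{sec:prelim}
The facts in this section are standard. We include the short arguments so that only textbook results need be quoted. A \emph{convex body} is a closed convex subset of $\R^n$ with interior points, and $o$ denotes the origin.

\subsection{Recession cones}
The \emph{recession cone} of a nonempty closed convex set $K$ is the closed convex cone $\rc(K):=\{v\mid K+v\subset K\}$. It contains $v$ as soon as $K$ contains one half-line with direction $v$, and it is trivial if and only if $K$ is bounded \cite[Thms. 8.2--8.4]{rockafellar}. We set $L(K):=\rc(K)\cap-\rc(K)$. For any linear subspace $E\subset\rc(K)$ we have $K=(K\cap E^\perp)+E$.

\begin{lem}\label{lem:type}
Let $K$ be a convex body. If $K\in\K^n$, then $\rc(K)\neq L(K)$. If $\rc(K)$ has interior points and is not $\R^n$, then $K\in\K^n$.
\end{lem}
\begin{proof}
If $\rc(K)=L(K)$, then $K\cap L(K)^\perp$ is compact. So $\partial K$ is empty or is the product of a sphere with $L(K)$, and hence is not contractible. If $v$ is an interior point of $\rc(K)\neq\R^n$, then every line parallel to $v$ meets $K$, while none lies in $K$ since $-v\notin\rc(K)$. So $\partial K$ is the graph of a finite convex function on $v^\perp$.
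\end{proof}

The \emph{gauge} of a convex body $K$ about an interior point $c$ is
$$
g(y):=\inf\{\lambda>0\mid c+y/\lambda\in K\}.
$$
This function is finite, nonnegative, convex, and positively homogeneous, with $K=c+\{g\leq1\}$, $\partial K=c+\{g=1\}$, and $\rc(K)=\{g=0\}$. When $K\neq\R^n$, the distance $\rho$ from $c$ to $\partial K$ is given by $1/\rho=\max_{\Sph^{n-1}}g$.

\subsection{Asymptotic topology}\label{subsec:top}
For unbounded closed sets, the bounded-Hausdorff convergence $A^i\bh A$ of \cite{ghomi} is the usual set convergence \cite[Ch. 4]{rw}: every point of $A$ is a limit of points $x^i\in A^i$, and every cluster point of a sequence $x^i\in A^i$ lies in $A$. The \emph{asymptotic topology} is the metrizable topology in which $K^i\to K$ when $K^i\bh K$ and $\rc(K^i)\bh\rc(K)$. Hypersurfaces converge when they are the boundaries of bodies which converge in this sense.

\begin{lem}\label{lem:conv}
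Let $A^i\bh A$ be nonempty closed convex sets.
\begin{enumerate}
\item[(a)] If $x^i\to x\notin\partial A$, then, for large $i$, $x^i\in A^i$ if and only if $x\in A$. In particular the indicator functions of $A^i$ converge almost everywhere to that of $A$.
\item[(b)] Every cluster point of a sequence $v^i\in\rc(A^i)$ lies in $\rc(A)$.
\end{enumerate}
Further, if convex functions $f^i\colon\R^n\to\R$ converge locally uniformly to a function $f$ which takes a negative value, then
\begin{enumerate}
\item[(c)] $\{f^i\leq0\}\bh\{f\leq0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $x\notin A$, (a) holds by definition. For $x\in\inte A$, surround $x$ by a simplex with vertices in $A$, and approximate these vertices by points of $A^i$. For (b), take $x^i\in A^i$ converging to any given $x\in A$, and note that $x^i+v^i\in A^i$. In (c), cluster points clearly satisfy $f\leq0$. Conversely, $\{f<0\}$ is dense in $\{f\leq 0\}$ by convexity, and each of its points lies in $\{f^i\leq0\}$ for large $i$.
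\end{proof}

\subsection{Normal cones and total curvature}
Let $\nc(K)$ be the set of all $w$ such that $\ip{w}{\cdot}$ attains a maximum on the convex body $K$, so that $\unc(K)=\nc(K)\cap\Sph^{n-1}$. Clearly $\nc(K)$ lies in the polar cone $\rc(K)^*:=\{w\mid \ip{w}{\cdot}\leq0\text{ on }\rc(K)\}$. There is a partial converse:

\begin{lem}\label{lem:normal}
Let $E\subset\rc(K)$ be a linear subspace. If $w\perp E$, and $\ip{w}{\cdot}<0$ on $\rc(K)\setminus E$, then $w\in\nc(K)$.
\end{lem}
\begin{proof}
It suffices to maximize $\ip{w}{\cdot}$ over $K\cap E^\perp$. Its superlevel sets there contain no half-lines, and so are compact.
\end{proof}

The lemma applies, with $E=L(K)$, to every relative interior point $w$ of $\rc(K)^*$. Indeed, if $v\in\rc(K)$ and $\ip{w}{v}=0$, then $\ip{\cdot}{v}$ vanishes on all of $\rc(K)^*$, so $-v\in\rc(K)^{**}=\rc(K)$. Thus $\rc(K)^*$ is the closure of $\nc(K)$, and differs from it by a null set. Now polarity is continuous on closed convex cones with respect to set convergence \cite[11.35(b)]{rw}. So the closure of $\nc(K)$ depends continuously on $K$ in the asymptotic topology. By Lemma \ref{lem:conv}(a) and dominated convergence, so does $\tau(K)$.

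\section{The Gaussian Barycenter}\label{sec:center}
For a convex body $K\neq\R^n$, set
$$
c=c(K):=\frac{\int_K x\,e^{-\|x\|^2/2}\,dx}{\int_K e^{-\|x\|^2/2}\,dx}.
$$
This point lies in the interior of $K$, since an affine function which is nonnegative on $K$ and not identically zero has a positive average there. Let $g$ be the gauge of $K$ about $c$, and $\rho$ be the distance from $c$ to $\partial K$. The next result shows that $c$ serves both as a center and as a direction for $K$.

\begin{prop}\label{prop:center}
We have $\ip{c}{\cdot}=0$ on $L(K)$, and $\ip{c}{\cdot}>0$ on $\rc(K)\setminus L(K)$. Further, if $K^i\bh K$, then the corresponding objects satisfy $c^i\to c$, $\rho^i\to\rho$, and $g^i\to g$ locally uniformly.
\end{prop}
\begin{proof}
Let $v\in\rc(K)$ be a unit vector. If a line $z+\R v$, $z\perp v$, meets $K$, then it does so in a set $\{z+yv\mid y\geq a\}$, where $a=-\infty$ if $v\in L(K)$, and $a$ is finite otherwise. Since
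$$
\int_a^\infty y\,e^{-y^2/2}\,dy=e^{-a^2/2},
$$
Fubini's theorem gives the first claim.

Next, $c^i\to c$ by Lemma \ref{lem:conv}(a) and dominated convergence. If $\lambda>0$ and $\lambda\neq g(y)$, then $c+y/\lambda\notin\partial K$. So Lemma \ref{lem:conv}(a) shows that, for large $i$, $g^i(y)\leq\lambda$ if and only if $g(y)\leq\lambda$. Hence $g^i\to g$ pointwise. For finite convex functions this implies locally uniform convergence \cite[Thm. 10.8]{rockafellar}, which in turn gives $\rho^i\to\rho$.
\end{proof}

\begin{note}
The central direction of \cite{ghomi} is the normalized centroid of $\rc(K)\cap\Sph^{n-1}$, computed in the dimension of that set. We could not use it here, because it may jump when the dimension drops, contrary to Proposition 3.1 in the arXiv version of \cite{ghomi}. For instance, let $K^\epsilon\subset\R^3$ be the unit neighborhood of the cone spanned by $e_1$, $e_2$, and $e_1+\epsilon e_3$. Then $K^\epsilon\to K^0$ as $\epsilon\to0^+$. The central directions converge to the direction of $\int_0^{\pi/2}(\sin\theta,\cos\theta,0)\sin\theta\,d\theta=(\pi/4,1/2,0)$, whereas $K^0$ has central direction $(1,1,0)/\sqrt2$.
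\end{note}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{The interpolated gauges}
Let $K\in\K^n$ and $L:=L(K)$. By Lemma \ref{lem:type} and Proposition \ref{prop:center}, $c\neq o$, so $u:=c/\|c\|$ is defined. Put $h:=\rho g$, and note that $0\leq h\leq\|\cdot\|$. For $0\leq t\leq1$ set
$$
h_t:=(1-t)h-t\ip{u}{\cdot},\qquad r_t:=(1-t)\rho+t\|c\|>0.
$$
Then $h_t$ is convex and positively homogeneous, and \eqref{eq:main} reads
$$
K_t=c+\{h_t\leq r_t\}.
$$
So $K_t$ is a convex body, with boundary $c+\{h_t=r_t\}$ and recession cone $C_t:=\{h_t\leq0\}$. The proof rests on the fact that these cones open up as $t$ grows.

\begin{lem}\label{lem:open}
If $0\leq s<t\leq1$, then $h_t<0$ on $C_s\setminus L$. Further, every $h_t$ vanishes on $L$.
\end{lem}
\begin{proof}
Both $h$ and $\ip{u}{\cdot}$ vanish on $L$. Let $v\in C_s\setminus L$, so that $(1-s)h(v)\leq s\ip{u}{v}$. If $h(v)>0$, this forces $\ip{u}{v}>0$. If $h(v)=0$, then $v\in\rc(K)\setminus L$, and $\ip{u}{v}>0$ by Proposition \ref{prop:center}. In either case
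\[
h_t(v)=h_s(v)-(t-s)\big(h(v)+\ip{u}{v}\big)<0.\qedhere
\]
\end{proof}

In particular $C_0\subset C_t$. Also $h_t$ takes a negative value for every $t>0$, because $C_0=\rc(K)\neq L$.

\subsection{Proof of Theorem \ref{thm:main}}
Clearly $K_0=K$ and $K_1=\{\ip{u}{\cdot}\geq0\}\in\Hs^n$. For $t>0$ the cone $C_t$ has interior points, and it omits $-u$ since $h_t(-u)\geq t$. So $K_t\in\K^n$ by Lemma \ref{lem:type}.

\smallskip\noindent\emph{Continuity.}
Let $K^i\to K$ in $\K^n$ and $t_i\to t$. By Proposition \ref{prop:center}, $c^i\to c$, $r^i_{t_i}\to r_t$, and $h^i_{t_i}\to h_t$ locally uniformly. The function $h_t(\cdot-c)-r_t$ is negative at $c$, so $K^i_{t_i}\bh K_t$ by Lemma \ref{lem:conv}(c). If $t>0$, the same lemma applied to $h_t$ gives $C^i_{t_i}\bh C_t$. If $t=0$, then $C^i_{t_i}\supset C^i_0$, and $C^i_0\bh C_0$ by assumption. Together with Lemma \ref{lem:conv}(b), this again gives $C^i_{t_i}\bh C_0$. Thus $K^i_{t_i}\to K_t$.

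\smallskip\noindent\emph{Half-spaces and hypersurfaces.}
Let $K=\{\ip{e}{\cdot}\geq a\}$, where $\|e\|=1$. Symmetry and Proposition \ref{prop:center} give $u=e$. Hence $\rho=\|c\|-a$ and $h=\max\{-\ip{e}{\cdot},0\}$. So $h_t(y)\leq r_t$ if and only if $-\ip{e}{y}\leq r_t$, that is,
\begin{equation}\label{eq:half}
K_t=\{\ip{e}{\cdot}\geq(1-t)a\}.
\end{equation}
Taking $a=0$, we see that $\Hs^n$ stays fixed. So we have a strong deformation retraction.

Suppose now that two distinct convex bodies have the same boundary. Their interiors are components of the complement of this boundary, so they are disjoint. A hyperplane which separates them contains the common boundary, and it follows that the bodies are the two half-spaces of that hyperplane. By \eqref{eq:half}, such half-spaces have a common boundary at all times. Thus $\partial K_t$ depends only on $\partial K$ and $t$. This dependence is continuous by the definition of convergence in $\partial\K^n$, which proves (i).

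\smallskip\noindent\emph{Regularity.}
Since $\partial K_1$ is a hyperplane, we may assume that $t<1$. The projective transformation
$$
\Phi(y):=\frac{(1-t)\,\rho\,y}{r_t+t\ip{u}{y}}
$$
is an analytic diffeomorphism from the half-space $U:=\{r_t+t\ip{u}{\cdot}>0\}$ onto an open set. If $h_t(y)=r_t$, then $y\notin C_t\supset C_0$, so $r_t+t\ip{u}{y}=(1-t)h(y)>0$. Thus $\partial K_t-c\subset U$. For $y\in U$, homogeneity shows that $h_t(y)=r_t$ if and only if $h(\Phi(y))=\rho$. Therefore
$$
\partial K_t-c=\Phi^{-1}(\partial K-c),
$$
which proves (ii).

\smallskip\noindent\emph{Normal cones.}
Continuity of the normal cones and of $\tau(K_t)$ follows from the remarks after Lemma \ref{lem:normal}. Let $0\leq s<t\leq 1$ and $w\in\unc(K_t)$. Then $\ip{w}{\cdot}\leq0$ on $C_t$. So $\ip{w}{\cdot}$ vanishes on $L$ and is negative on $\inte C_t$, which contains $C_s\setminus L$ by Lemma \ref{lem:open}. Hence $w\in\unc(K_s)$ by Lemma \ref{lem:normal}, i.e., the normal cones decrease.

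Finally, the outward normal of $K_1$ is $-u$. If $v:=w+u\neq o$, then $\ip{w}{v}=\ip{u}{v}=\|v\|^2/2>0$. So $v\notin C_t$, and
$$
0<h_t(v)\leq(1-t)\|v\|-t\|v\|^2/2.
$$
Thus $\|w+u\|\leq2(1-t)/t$, which completes the proof of (iii).\qed

\subsection{Proof of Theorem \ref{thm:main2}}
Let $K\in\K^n_+$. Then $L(K)=\{o\}$, for otherwise every support hyperplane would meet $K$ in a union of lines. So $\ip{c}{\cdot}>0$ on the nonempty compact set $D:=\rc(K)\cap\Sph^{n-1}$, by Proposition \ref{prop:center}. Let $e$ be the point of $D$ where $\ip{c}{\cdot}$ is largest. It is unique, since the normalized sum of two maximizers would give a larger value. As $c$ and $D$ depend continuously on $K$, so do $e$ and the diameter $\epsilon$ of $D$.

Write points of $\R^n$ as $(z,y)\in e^\perp\times\R$, where $y$ is the coordinate along $e$. Then $K$ is the epigraph of a closed convex function $\phi\colon e^\perp\to\R\cup\{\infty\}$, which is finite near the projection $b$ of $c$ to $e^\perp$. The functions
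$$
q_\delta(z):=\frac{2\|z\|^2}{1+\sqrt{1+\delta^2\|z\|^2}},\qquad\delta\geq0,
$$
are analytic and strictly convex. Indeed $q_0=\|\cdot\|^2$, and for $\delta>0$ the graph of $q_\delta$ is a sheet of a hyperboloid with asymptotic slope $2/\delta$. With $s:=1-t$, let $K_t$ now be the epigraph of
$$
\phi_t(z):=s\,\phi(sz+tb)+(1-s^3)\,q_{s\epsilon}(z).
$$
Then $K_0=K$ and $K_1\in\Pb^n$. If $K\in\Pb^n$, then $\epsilon=0$, $b=o$, and $\phi=\|\cdot\|^2$, so $K_t=K$. For $t>0$, $\phi_t$ is strictly convex on its domain and finite near $b$. So a support hyperplane of $K_t$ at $(b,\phi_t(b))$ meets $K_t$ only at that point, and $K_t\in\K^n_+$.

\smallskip\noindent\emph{Regularity and curvature.}
We may assume that $t<1$. Then $K_t=F^{-1}(K)$, where
$$
F(z,y):=\Big(sz+tb,\ \frac{y-(1-s^3)\,q_{s\epsilon}(z)}{s}\Big)
$$
is an analytic diffeomorphism of $\R^n$. So regularity is preserved. The first component of $F$ is affine and the second is concave. Thus for distinct $p$, $p'\in K_t$,
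$$
F\Big(\frac{p+p'}{2}\Big)=\frac{F(p)+F(p')}{2}+\lambda e\qquad\text{with }\lambda\geq0.
$$
If $K$ is strictly convex, then this point lies in $\inte K$, so $K_t$ is strictly convex too. If $\partial K$ has positive curvature, write $K$ locally as $\{G\leq0\}$, where $dG\neq0$ and $d^2G$ is positive definite on the tangent spaces of $\partial K$. For a nonzero tangent vector $\xi$ of $\partial K_t$,
$$
d^2(G\circ F)(\xi,\xi)=d^2G\big(dF(\xi),dF(\xi)\big)+dG\big(d^2F(\xi,\xi)\big)>0,
$$
because $d^2F(\xi,\xi)$ is a nonpositive multiple of $e$, and $dG(e)\leq0$. So $\partial K_t$ has positive curvature.

\smallskip\noindent\emph{Continuity.}
Let $K^i\to K$ and $t_i\to t$. After rotations which tend to the identity, we may assume that $e^i=e$. If $t<1$, the maps $F^i$ and their inverses converge locally uniformly to $F$ and $F^{-1}$, so $K^i_{t_i}\bh K_t$. If $t=1$, apply Lemma \ref{lem:conv}(a) at the points $(b,\phi(b)\pm1)$. It shows that $|\phi^i(z^i)-\phi(b)|\leq1$ for large $i$ whenever $z^i\to b$. Hence $\phi^i_{t_i}\to\|\cdot\|^2$ locally uniformly, and again $K^i_{t_i}\bh K_t$.

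It remains to consider the recession cones. By \cite[Thm. 8.5]{rockafellar}, $\rc(K_t)$ is the epigraph of $z\mapsto\lim_{\lambda\to\infty}\phi_t(b+\lambda z)/\lambda$. If $s\epsilon>0$, it is therefore the image of $\rc(K)$ under the homeomorphism
$$
(z,y)\longmapsto\Big(z,\ s^2y+\frac{2(1-s^3)}{s\epsilon}\|z\|\Big).
$$
This map and its inverse depend continuously on $s$ and $\epsilon$, so the cones converge. If $s\epsilon=0$, then $\rc(K_t)$ is the half-line generated by $e$: for $t=0$ this holds because $\epsilon=0$, and for $t>0$ because $\phi_t$ grows at least quadratically. This half-line lies in every $\rc(K^i_{t_i})$, so the cones converge by Lemma \ref{lem:conv}(b).

Finally, $\K^n_+$ contains no half-spaces, so its elements are determined by their boundaries, and the deformation passes to $\partial\K^n_+$.\qed

\end{document}
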